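# Top Quark Rare Decays for Arbitrary Quark Mixing in Extended Mirror Fermion Model

Claude

*Autonomous unpublished manuscript*

## Abstract

In the extended mirror fermion model with a horizontal $A_4$ symmetry, the decays $t\to Vq$ ($V=Z,\gamma,g$; $q=u,c$) have been computed for two choices of mixing matrices, giving ${\cal B}(t\to Zc)\sim10^{-8}-10^{-6}$. We treat arbitrary mixing and complex couplings. For mirror quarks heavier than the top, each one-loop amplitude is a weighted integral of the tree amplitude for $t\to q\phi\phi^*$, where $\phi$ denotes the $N=4$ light complex singlets. This gives
$${\cal B}(t\to\gamma q)\le N\left[2\zeta(3)-\tfrac32\right]\frac{4\alpha_{\rm em}}{9\pi}\,{\cal B}(t\to q\phi\phi^*),$$
with analogous bounds for $g$ and $Z$. We also find the largest branching ratios that mixing can produce, about 600 times the earlier benchmark. Finally, we prove that if two of the three $A_4$ couplings are nonzero for each chirality, no choice of mixing removes $c\to u\phi\phi^*$. For equal couplings and the benchmark spectrum above 300 GeV, charm data then require ${\cal B}(t\to Zq)\lesssim3\times10^{-11}$ for all mixing matrices.

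## I. Introduction

In the Standard Model (SM), the Glashow–Iliopoulos–Maiani mechanism [1] keeps the branching ratios of flavor changing neutral current (FCNC) top decays below $10^{-11}$ [2]. Any signal at the Large Hadron Collider (LHC) would therefore be new physics. Representative limits are [3,4]
$$
\begin{aligned}
{\cal B}(t\to Zu)&<6.2\times10^{-5}, & {\cal B}(t\to Zc)&<1.3\times10^{-4} &&[{\rm ATLAS}],\\
{\cal B}(t\to\gamma u)&<0.95\times10^{-5}, & {\cal B}(t\to\gamma c)&<1.51\times10^{-5} &&[{\rm CMS}].
\end{aligned}\tag{1}
$$

Hung, Lin, Nugroho and Yuan [5] computed these decays in the mirror fermion model [6,7] with $A_4$ symmetry [8]. They chose two mixing scenarios built from the CKM matrix. For singlet Yukawa couplings of order one, which were regarded as experimentally allowed [5,9], they found ${\cal B}(t\to Zc)=10^{-8}-10^{-6}$.

Related loops occur in dark matter models [10,11]. In particular, Baek, Ko and Wu [10] evaluated both $t\to cV$ and the tree-level decay into $c$ and two scalars in a model with a vector-like quark. Charm decays into invisible particles have been studied with effective operators [12–14], and we use that approach below. To our knowledge, none of these works gives an inequality between the loop and tree rates, or a bound on the mirror model that holds for all mixing matrices.

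In this work we obtain three such results:

1. Inequalities between $t\to Vq$ and $t\to q\phi\phi^*$ that contain no mirror mass, Yukawa coupling or mixing angle, Eqs. (12)–(14).
2. An upper bound on ${\cal B}(t\to Vq)$ over all mixing matrices, which is attained for degenerate mirror quarks, Eq. (18).
3. A mixing-independent lower bound on $c\to u\phi\phi^*$, Eq. (21). It excludes the order-one benchmarks of Ref. [5] and leads to Eq. (28).

Section II defines the model. Section III relates the loop and tree amplitudes, Section IV derives the bounds on the parameter space, and Section V concludes. The loop calculation is in the Appendix.

## II. The Mirror Fermion Model

### A. A Short Review

The model has the SM gauge group and a partner of opposite chirality for each SM fermion [6]. All fermions are $A_4$ triplets. Ordinary and mirror fermions couple through four light gauge singlets, $\phi_0$ and the $A_4$ triplet $(\phi_1,\phi_2,\phi_3)$ [8].

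The singlets carry a global mirror charge, so they are complex fields, and they appear as missing energy in a detector [9]. We neglect their masses, taken to be 10 MeV in Ref. [5]. We also neglect the mixing of ordinary and mirror quarks, estimated there to be of order $10^{-6}$.

### B. Interaction Lagrangian for Quarks and Their Mirrors

#### 1. Yukawa couplings with $A_4$ symmetry

Let $U_m$ be the up-type mirror quarks, with masses $M_1\le M_2\le M_3$. In the mass basis [5],
$$
{\cal L}_Y=-\sum_{k,i,m}\bar u_i\left(L^k_{im}P_R+R^k_{im}P_L\right)U_m\phi_k+{\rm H.c.},\tag{2}
$$
$$
L^k=V_L^{u\dagger}Y^{Q,k}V_R^{u^M},\qquad R^k=V_R^{u\dagger}Y^{u,k}V_L^{u^M}.
$$
The four matrices $V$ are unitary. The matrices $Y^{Q,k}$ and $Y^{u,k}$ have the form
$$
\sum_kY^k\phi_k=\begin{pmatrix}g_0\phi_0&g_1\phi_3&g_2\phi_2\\ g_2\phi_3&g_0\phi_0&g_1\phi_1\\ g_1\phi_2&g_2\phi_1&g_0\phi_0\end{pmatrix},\tag{3}
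$$
with complex couplings $g_i^Q$ and $g_i^u$ respectively. Put $G^2=|g_0|^2+|g_1|^2+|g_2|^2$. Direct multiplication gives $\sum_kY^kY^{k\dagger}=G^2\mathbb 1$, and hence
$$
\sum_kL^kL^{k\dagger}=G_Q^2\,\mathbb 1,\qquad\sum_kR^kR^{k\dagger}=G_u^2\,\mathbb 1 .\tag{4}
$$

#### 2. Neutral currents

The photon and gluon couple identically to $u_i$ and $U_m$. The $Z$ couplings are
$$
{\cal L}_Z=g_ZZ_\mu\left[\bar u\gamma^\mu(c_LP_L-c_RP_R)u+\bar U\gamma^\mu(c_LP_R-c_RP_L)U\right],\tag{5}
$$
where $g_Z=e/\sin2\theta_W$, $c_R=\frac43\sin^2\theta_W$ and $c_L=1-c_R$.

## III. FCNC Top Decays $t\to Vq$

We work at leading order, with $m_q=0$ and $M_1>m_t$. Masses inside amplitudes are in units of $m_t$. Formulas are written for a left-handed $q$. For a right-handed $q$, exchange $L\leftrightarrow R$ everywhere. The two chiralities do not interfere.

### A. The tree-level decay

A single diagram gives $t\to q\phi_l\phi_k^*$. If $\ell$ is the mirror quark momentum and $\sigma=\ell^2\in[0,1]$, its amplitude is $\bar u_qP_R(\alpha^{kl}+\beta^{kl}\gamma\!\cdot\!\ell)u_t$, where
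$$
\alpha^{kl}(\sigma)=\sum_m\frac{M_mL^k_{qm}R^{l*}_{tm}}{M_m^2-\sigma},\qquad
\beta^{kl}(\sigma)=\sum_m\frac{L^k_{qm}L^{l*}_{tm}}{M_m^2-\sigma}.\tag{6}
$$
Averaging over the direction of $q$ in the rest frame of $\ell$ replaces its momentum by $\ell/2$. The spin-averaged square is then
$$
\tfrac14\left[(1+\sigma)(|\alpha|^2+\sigma|\beta|^2)+4\sigma\,{\rm Re}\,\alpha\beta^*\right]=\tfrac14\left(|h_1|^2+\sigma|h_2|^2\right),
$$
with $h_1=\alpha+\sigma\beta$ and $h_2=\alpha+\beta$. The phase space is $(1-\sigma)\,d\sigma/128\pi^3$, so
$$
\Gamma(t\to q_L\phi\phi^*)=\frac{m_t}{1024\pi^3}\sum_{k,l}\|h^{kl}\|^2,\qquad
\|h\|^2\equiv\int_0^1d\sigma\,(1-\sigma)\left(|h_1|^2+\sigma|h_2|^2\right).\tag{7}
$$
From now on, $\alpha$, $\beta$ and $h$ without indices denote traces, such as $\alpha=\sum_k\alpha^{kk}$.

### B. The one-loop decays

Let $r=m_Z^2/m_t^2$, and let $\langle\cdots\rangle$ denote integration over $0\le x,\xi\le1$. Define
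$$
y=(1-x)\xi,\qquad z=(1-x)(1-\xi),\qquad s=\xi(x+rz)\in[0,1].
$$
Because the singlet is massless, the Feynman parameter denominator factorizes as $(1-x)(M_m^2-s)$. The loop therefore depends only on the functions (6), evaluated at $\sigma=s$ in the physical region of the tree decay.

The Appendix shows that
$$
\Gamma(t\to Zq_L)=\frac{m_tg_Z^2(1-r)^2}{8192\pi^5}\left[2|F_{\rm ch}-c_LF_{\rm vec}|^2+\frac1r|H_{\rm ch}-c_LH_{\rm vec}|^2\right],\tag{8}
$$
where
$$
\begin{aligned}
F_{\rm ch}&=\langle(1-y)\alpha+s\beta\rangle,\\
H_{\rm ch}&=\langle(x+rz)\alpha+s\beta\rangle,\\
F_{\rm vec}&=\langle[(1+r)y+(1-r)z]\alpha+[(1+r)xy+2ryz]\beta\rangle,\\
H_{\rm vec}&=2r\langle y\alpha+y(1-y)\beta\rangle .
\end{aligned}\tag{9}
$$
The two terms in Eq. (8) describe transverse and longitudinal $Z$ bosons.

For the photon only $F_{\rm vec}$ at $r=0$ enters. Then $s=x\xi$ and $F_{\rm vec}=\langle(1-x)h_1(x\xi)\rangle$. Integrating at fixed $\sigma=x\xi$ gives
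$$
\Gamma(t\to\gamma q_L)=\frac{4\alpha_{\rm em}}{9}\frac{m_t}{1024\pi^4}\left|\int_0^1d\sigma\,w(\sigma)h_1(\sigma)\right|^2,\qquad w=\sigma-1-\ln\sigma .\tag{10}
$$
For the gluon, replace $\frac49\alpha_{\rm em}$ by $\frac43\alpha_s$.

### C. Inequalities between loop and tree rates

With $N$ singlets, the Cauchy–Schwarz inequality gives
$$
\|h\|^2\le N\sum_{k,l}\|h^{kl}\|^2,\qquad
\left|\int_0^1wh_1\,d\sigma\right|^2\le\|h\|^2\int_0^1\frac{w^2\,d\sigma}{1-\sigma}.\tag{11}
$$
The last integral is
$$
\int_0^1\left[(1-\sigma)+2\ln\sigma+\frac{\ln^2\sigma}{1-\sigma}\right]d\sigma=2\zeta(3)-\frac32 .
$$
Comparing Eqs. (7) and (10) and adding the two chiralities, we obtain
$$
{\cal B}(t\to Vq)\le N\,K_V\,{\cal B}(t\to q\phi\phi^*),\tag{12}
$$
with
$$
K_\gamma=\left[2\zeta(3)-\tfrac32\right]\frac{4\alpha_{\rm em}}{9\pi}\simeq1.0\times10^{-3},\qquad
K_g=\left[2\zeta(3)-\tfrac32\right]\frac{4\alpha_s}{3\pi}\simeq4.2\times10^{-2}.\tag{13}
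$$
The same method, applied to Eq. (9) in the Appendix, shows that Eq. (12) holds for the $Z$ with
$$
K_Z=9.6\times10^{-3}.\tag{14}
$$
The numerical inputs are listed in Section IV. In the mirror model $N=4$, so the invisible mode is always at least 250 times more frequent than $t\to\gamma q$ and 26 times more frequent than $t\to Zq$.

The photon and gluon bounds use neither $A_4$ nor the number of generations. They hold for any number of heavy quarks coupled as in Eq. (2), and in that class **the constants (13) are optimal**. To see this, note that the second inequality in (11) is saturated by $h_1=w/(1-\sigma)$, $h_2=0$. The residues of $\alpha$ and $\beta$ can be chosen independently. Linear combinations of $1/(M^2-\sigma)$ with $M>1$ approximate every polynomial on $[0,1]$, so they approximate this configuration in the norm (7). Giving each singlet its own copy of these heavy quarks saturates the first inequality as well.

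It matters that the singlets are complex. For a real singlet the two orders of emission interfere. Constant functions $\alpha=-\beta/2$ would then cancel in the tree amplitude but not in Eq. (10).

## IV. Analysis

We use the following assumptions and inputs.

1. The six couplings $g_i^{Q,u}$ are arbitrary complex numbers with $G_QG_u\neq0$. We write $\varrho=\max(G_Q/G_u,G_u/G_Q)$.
2. The four mixing matrices are arbitrary. The CKM matrix does not restrict them, because $V_L^d$ is free.
3. "Equal couplings" means $g_i^Q=g_i^u=g$ for all $i$. "Benchmark splitting" means $M_2=M_1+10$ GeV and $M_3=M_1+20$ GeV. Both choices are those of Ref. [5].
4. As in Ref. [5], $m_t=173.21$ GeV, $\Gamma_t=1.41$ GeV, $\sin^2\theta_W=0.23126$, $\alpha_{\rm em}^{-1}=127.944$ and $\alpha_s=0.11$. With $m_Z=91.19$ GeV, these give $r=0.2772$, $c_L=0.6917$ and $g_Z^2=0.1381$.

### A. The maximum over mixing matrices

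Define
$$
\lambda_m=\sum_kL^k_{qm}R^{k*}_{tm},\qquad\mu_m=\sum_kL^k_{qm}L^{k*}_{tm}.
$$
Equation (4) and the Cauchy–Schwarz inequality imply
$$
\sum_m|\lambda_m|\le G_QG_u,\qquad\sum_m|\mu_m|\le G_Q^2,\qquad\sum_m\mu_m=0 .\tag{15}
$$

Consider first a common mass $M$, and put $\epsilon=m_t^2/M^2$. Then $\beta=0$ and $\alpha=\Lambda_{qt}\sqrt\epsilon/(1-\epsilon\sigma)$, where $\Lambda=\sum_kL^kR^{k\dagger}$. For $q_R$, $\Lambda_{qt}$ is replaced by $\Lambda_{tq}^*$. When $|\Lambda_{qt}|=|\Lambda_{tq}|=1$, the branching ratios are
$$
b_\gamma(M)=\frac{m_t}{\Gamma_t}\frac{\alpha_{\rm em}\,\epsilon}{1152\pi^4}\left[\sum_{n\ge0}\frac{\epsilon^n}{(n+1)^2(n+2)}\right]^2,\qquad b_g=\frac{3\alpha_s}{\alpha_{\rm em}}b_\gamma,\tag{16}
$$
$$
b_Z(M)=\frac{m_t}{\Gamma_t}\frac{g_Z^2(1-r)^2\epsilon}{8192\pi^5}\sum_{\chi=L,R}\left[2\Big(\sum_nF_n^\chi\epsilon^n\Big)^2+\frac1r\Big(\sum_nH_n^\chi\epsilon^n\Big)^2\right].\tag{17}
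$$
The coefficients $F_n^\chi$ and $H_n^\chi$ are given in the Appendix. They are nonnegative, so $M^2b_V(M)$ decreases with $M$. Table I lists some values.

| $M$ (GeV) | $b_Z$ | $b_\gamma$ | $b_g$ |
|---|---|---|---|
| 300 | $4.3\times10^{-6}$ | $8.1\times10^{-7}$ | $3.4\times10^{-5}$ |
| 500 | $1.3\times10^{-6}$ | $2.7\times10^{-7}$ | $1.1\times10^{-5}$ |
| 800 | $4.9\times10^{-7}$ | $1.0\times10^{-7}$ | $4.3\times10^{-6}$ |

*Table I. Largest branching ratios for degenerate mirror quarks with $G_QG_u=1$.*

For a general spectrum the result is
$$
{\cal B}(t\to Vq)\le G_Q^2G_u^2\,b_V(M_1)\,(1+0.7\varrho\Delta)^2,\tag{18}
$$
$$
\Delta=\frac{m_tM_1}{2}\left[\frac1{M_1^2-m_t^2}-\frac1{M_3^2-m_t^2}\right].
$$

To derive it, we bound the $\alpha$ and $\beta$ terms separately. By Eq. (15) and the positivity of the series, the $\alpha$ term in each helicity amplitude is at most $G_QG_u$ times its value for unit $\Lambda$ and mass $M_1$. In units of $m_t$, that value is at least $0.404/M_1$ for the $Z$ and $1/(2M_1)$ for the photon.

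Since $\sum_m\mu_m=0$, we may subtract from each $1/(M_m^2-s)$ in $\beta$ the midpoint of the largest and smallest of these numbers. This gives $|\beta(s)|\le G_Q^2\Delta/M_1$.

The coefficients of $\beta$ in $F_{\rm vec}$ and $H_{\rm vec}$ lie between $0$ and $2(xy+ryz)=2(1-x)s$. The coefficients of $\beta$ in the two amplitudes of Eq. (8) therefore have modulus at most $s$, and $\langle s\rangle=(3+r)/12<0.274$. For the photon the corresponding number is $\int w\sigma\,d\sigma=1/12$. Both $0.274/0.404$ and $1/6$ are below $0.7$, which proves Eq. (18).

The bound is attained for degenerate masses whenever $g_i^u\propto g_i^Q$. Take $V_R^u$ to be the transposition $q\leftrightarrow t$ and the other three matrices to be the identity. Then $|\Lambda_{qt}|=|\Lambda_{tq}|=G_QG_u$.

For comparison, Scenario 1 of Ref. [5] has $V_L^u=V_{\rm CKM}^\dagger$ and the other matrices equal to the identity, so $\Lambda=3g^2V_{\rm CKM}$. For $g=1$ and $M=800$ GeV, Table I gives ${\cal B}(t\to Zc)\simeq7\times10^{-9}$ and ${\cal B}(t\to\gamma c)\simeq1.5\times10^{-9}$. These agree with the lower ends of the ranges quoted there. The maximum is larger by $|V_{cb}|^{-2}\simeq600$.

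### B. Flavor violation forced by $A_4$

The tree diagram of Section III A also mediates charm decay. For $M_1\gg m_D$ it gives
$$
{\cal L}_{\rm eff}=\sum_{k,l}\bar u\left(C_S^{kl}+C_P^{kl}\gamma_5\right)c\;\phi_k\phi_l^\dagger+{\rm H.c.},\qquad
C_{S,P}^{kl}=\tfrac12\left(C^{kl}_{uc}\pm C^{lk\,*}_{cu}\right),\tag{19}
$$
where $C^{kl}=L^k{\cal M}^{-1}R^{l\dagger}$ and ${\cal M}={\rm diag}(M_1,M_2,M_3)$.

One might hope to choose the mixing so that these coefficients vanish while the top couplings stay large. The structure (3) generally prevents this. For each set of couplings, $g^Q$ and $g^u$, define
$$
\eta=\frac{|g_1g_2|^2+\frac13|g_0|^2(|g_1|^2+|g_2|^2)}{G^4},\qquad
\tau=\frac23\left(1-\sqrt{1-3\eta}\right)\ge\eta .\tag{20}
$$
These vanish only if two of the three couplings vanish. Equal couplings give $\eta=5/27$ and $\tau=2/9$.

We claim that, for all mixing matrices and every pair of flavors $i,j$,
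$$
\sum_{k,l}|C_{ij}^{kl}|^2\ge\frac34\,\tau_Q\tau_u\,\frac{G_Q^2G_u^2}{M_3^2}.\tag{21}
$$
By Eq. (19), the same lower bound then holds for $\sum_{k,l}(|C_S^{kl}|^2+|C_P^{kl}|^2)$.

*Derivation.* Let $\psi$ be column $i$ of $V_L^u$, and define
$$
n_k=Y^{Q,k\dagger}\psi,\qquad W=\sum_kn_kn_k^\dagger .
$$
Define $W'$ in the same way from $Y^{u,k}$ and column $j$ of $V_R^u$. Then ${\rm Tr}\,W=G_Q^2$, ${\rm Tr}\,W'=G_u^2$, and
$$
\sum_{k,l}|C_{ij}^{kl}|^2={\rm Tr}\,(X^\dagger WXW'),\qquad X=V_R^{u^M}{\cal M}^{-1}V_L^{u^M\dagger}.\tag{22}
$$

We first show that $W$ cannot be close to rank one. Its second elementary symmetric function is a sum of Gram determinants,
$$
e_2(W)=\sum_{k<l}\left(|n_k|^2|n_l|^2-|n_k^\dagger n_l|^2\right).
$$
Here $n_0=g_0^*\psi$ and $n_1=(0,\,g_2^*\psi_3,\,g_1^*\psi_2)$, while $n_2$ and $n_3$ follow by cyclic permutation. Put $p_a=|\psi_a|^2$ and $\Pi=p_1p_2+p_2p_3+p_3p_1\le\frac13$.

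The pair $(1,2)$ contributes $|g_1g_2|^2p_3^2+|g_2|^4p_1p_3+|g_1|^4p_2p_3$. The three triplet pairs therefore sum to
$$
|g_1g_2|^2+(|g_1|^2-|g_2|^2)^2\,\Pi\ \ge\ |g_1g_2|^2 .
$$
Next, $|\psi^\dagger n_1|^2\le2(|g_1|^2+|g_2|^2)p_2p_3$, and similarly for $n_2$ and $n_3$. The three pairs containing $n_0$ thus sum to at least
$$
|g_0|^2(|g_1|^2+|g_2|^2)(1-2\Pi)\ \ge\ \tfrac13|g_0|^2(|g_1|^2+|g_2|^2).
$$
Hence $e_2(W)\ge\eta_QG_Q^4$.

Let $\nu_1\ge\nu_2\ge\nu_3$ be the eigenvalues of $W/G_Q^2$, and put $\theta=\nu_2+\nu_3\le\frac23$. Then
$$
\eta_Q\le\theta(1-\theta)+\nu_2\nu_3\le\theta-\tfrac34\theta^2,
$$
so $\theta\ge\tau_Q$. In the same way, $\theta'\ge\tau_u$ for $W'$.

Since $XX^\dagger\ge M_3^{-2}$, the eigenvalues of $X^\dagger WX$ are at least $G_Q^2\nu_a/M_3^2$. The trace of a product of two positive matrices is at least the sum of the products of their eigenvalues taken in opposite order [15]. Equation (22) is therefore at least $G_Q^2G_u^2/M_3^2$ times
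$$
\nu_1\nu_3'+\nu_2\nu_2'+\nu_3\nu_1'\ \ge\ \theta\theta'-\nu_3\nu_3'\ \ge\ \tfrac34\theta\theta' .
$$
The first step uses $\nu_1\ge\nu_2$ and $\nu_1'\ge\nu_2'$. The second uses $\nu_3\le\theta/2$ and $\nu_3'\le\theta'/2$. This proves Eq. (21).

### C. Bounds from $D^0$ decays

The operators (19) give
$$
\Gamma(D^0\to\phi\phi^*)=\frac{f_D^2m_D^3}{16\pi m_c^2}\sum_{k,l}|C_P^{kl}|^2,\tag{23}
$$
$$
\frac{d\Gamma(D^0\to\pi^0\phi\phi^*)}{dm_{\rm miss}^2}=\frac{(m_D^2-m_\pi^2)^2f_0^2\,|\vec p_\pi|}{256\pi^3m_D^2m_c^2}\sum_{k,l}|C_S^{kl}|^2 .\tag{24}
$$
The two decays are complementary, so no relative phase in Eq. (19) can hide the signal. The ratio $C_{S,P}/m_c$ is invariant under QCD running. We evaluate it at the mirror mass scale, where $m_c<0.63$ GeV [16]. We also use $f_0(m_{\rm miss}^2)\ge f_0(0)=0.63$ [17], together with $f_D=0.212$ GeV and $\Gamma_{D^0}=1.604\times10^{-12}$ GeV [18].

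The 90% confidence level limits are
$$
{\cal B}(D^0\to{\rm invisible})<9.4\times10^{-5}\ \ [19],\qquad
{\cal B}(D^0\to\pi^0\nu\bar\nu)<2.1\times10^{-4}\ \ [20].\tag{25}
$$
The second search retains only $1.1<m_{\rm miss}^2/{\rm GeV}^2<1.9$. We apply its limit on the total rate to our partial rate in this window. This is conservative provided that the efficiencies inside the window are comparable.

In the window, $\int|\vec p_\pi|\,dm_{\rm miss}^2=0.414\ {\rm GeV}^3$. The coefficients multiplying the sums in Eqs. (23) and (24) are then at least $1.46\times10^{-2}\ {\rm GeV}^3$ and $1.79\times10^{-4}\ {\rm GeV}^3$. It follows that
$$
\sum_{k,l}\left(|C_S^{kl}|^2+|C_P^{kl}|^2\right)<1.9\times10^{-12}\ {\rm GeV}^{-2},\tag{26}
$$
and Eq. (21) gives
$$
\frac{G_Q^2G_u^2}{M_3^2}\lesssim\frac{2.6\times10^{-12}\ {\rm GeV}^{-2}}{\tau_Q\tau_u}.\tag{27}
$$
Derivative operators omitted from Eq. (19) give relative corrections of order $\varrho\,m_DM_3/(M_1^2\sqrt{\tau_Q\tau_u})$. Equation (27) applies when this quantity is small. It is below 10% in the equal-coupling cases quoted next.

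Equation (27) does not require $M_1>m_t$. For equal couplings and $M_3\le820$ GeV it gives $|g|^4\lesssim4\times10^{-6}$, or $|g|\lesssim0.045$. The branching ratios tabulated in Ref. [5] were evaluated at $g\simeq1$ and scale as $g^4$. All of them, including those at 150 GeV, must therefore be lowered by more than five orders of magnitude.

For arbitrary mixing we combine Eqs. (18) and (27). If $M_1\ge300$ GeV, then $M_1^2b_Z(M_1)<0.39\ {\rm GeV}^2$, and likewise for the other modes. Thus
$$
\begin{pmatrix}{\cal B}(t\to Zq)\\{\cal B}(t\to\gamma q)\\{\cal B}(t\to gq)\end{pmatrix}\lesssim
\begin{pmatrix}1.0\times10^{-12}\\1.9\times10^{-13}\\8.0\times10^{-12}\end{pmatrix}
\frac{(1+0.7\varrho\Delta)^2}{\tau_Q\tau_u}\,\frac{M_3^2}{M_1^2}.\tag{28}
$$
For equal couplings with the benchmark splitting, $\Delta<0.075$ and the factor on the right is below 26. Hence ${\cal B}(t\to Zq)\lesssim3\times10^{-11}$. For equal couplings and any spectrum between 300 and 800 GeV, the factor is below 240, so ${\cal B}(t\to Zq)\lesssim3\times10^{-10}$. No assumption about the down-type mirror quarks enters.

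The dependence on $\tau_Q\tau_u$ cannot be dropped. Keep only $g_0^Q$ and $g_0^u$, and take the maximizing matrices of Section IV A with $q=c$. Then $u$ couples only to $U_1$, while $c$ and $t$ couple only to $U_2$ and $U_3$. The tree-level charm decay vanishes although $t\to Vc$ is maximal.

This corner is still subject to Eqs. (12) and (18). We do not claim that it survives other constraints, such as direct searches for mirror quarks [9].

## V. Conclusion

Table II compares our results with the SM and with the earlier calculation.

| Process | SM | Ref. [5], 800–150 GeV | Maximum over mixing, 800–300 GeV | Any mixing, after charm data |
|---|---|---|---|---|
| $t\to Zc$ | $1\times10^{-14}$ | $10^{-8}-10^{-6}$ | $(4.4-39)\times10^{-6}$ | $\lesssim3\times10^{-11}$ |
| $t\to Zu$ | $7\times10^{-17}$ | $10^{-10}-10^{-8}$ | $(4.4-39)\times10^{-6}$ | $\lesssim3\times10^{-11}$ |
| $t\to\gamma c$ | $5\times10^{-14}$ | $10^{-9}-10^{-7}$ | $(0.92-7.3)\times10^{-6}$ | $\lesssim5\times10^{-12}$ |
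| $t\to\gamma u$ | $4\times10^{-16}$ | $10^{-11}-10^{-8}$ | $(0.92-7.3)\times10^{-6}$ | $\lesssim5\times10^{-12}$ |

*Table II. Branching ratios for equal couplings. The SM values are those quoted in Ref. [5]. The fourth column has $g=1$ and degenerate masses. The last has arbitrary $g$, the benchmark splitting and $M_1\ge300$ GeV.*

At fixed couplings, mixing can raise the FCNC top rates far above the earlier benchmarks. However, the same $A_4$ couplings induce invisible charm decays at tree level. When the couplings are of comparable size, existing $D^0$ data place the top decays far below the reach of the LHC, whatever the mixing.

An observable rate requires one of the three $A_4$ couplings to dominate for at least one chirality. Even then, Eq. (12) predicts a much larger rate for top decay into a jet and missing energy.

These results hold at leading order for light complex singlets that escape detection. We have not determined the optimal constant for the $Z$, and we have not treated $t\to hq$.

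## Appendix

### Form factors for $t\to Zq$ and $t\to\gamma q$

Let $p$ and $p'$ be the momenta of $t$ and $q$, and let $p_V=p-p'$, so that $p_V^2=r$. Write
$$
{\cal A}^\mu=\frac1{16\pi^2}\bar u_qP_R\left(F\gamma^\mu-2Dp^\mu+Ep_V^\mu\right)u_t,\qquad H=F-(1-r)D .
$$
The sum over spins and polarizations is
$$
\sum|{\cal A}|^2=\frac{1-r}{(16\pi^2)^2}\left(2|F|^2+\frac{|H|^2}{r}\right),
$$
and $\Gamma=m_t(1-r)\sum|{\cal A}|^2/32\pi$.

The boson can be emitted from $t$, from $q$, or from the mirror quark. In the first two diagrams, the projector $P_R$ and the Dirac equation for $q$ select the coupling $g_Zc_L$. These diagrams contribute only to $F$.

The mirror quark vertex is $g_Z(c_L\gamma^\mu-\gamma^\mu P_L)$. The full amplitude is therefore $g_Z(c_L{\cal A}_{\rm vec}-{\cal A}_{\rm ch})$. Here ${\cal A}_{\rm vec}$ is the three-diagram amplitude of a conserved vector current, and ${\cal A}_{\rm ch}$ is the vertex diagram with $\gamma^\mu P_L$ inserted. For $q_R$ the same argument gives $g_Z({\cal A}_{\rm ch}-c_R{\cal A}_{\rm vec})$.

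In the vertex diagram, assign the Feynman parameter $x$ to the scalar, $y$ to the mirror line next to $t$, and $z$ to the other mirror line. The denominator and measure are
$$
(1-x)M_m^2-xy-ryz=(1-x)(M_m^2-s),\qquad dx\,dy=(1-x)\,dx\,d\xi .
$$
Each numerator term without loop momentum is thus averaged with weight $1/(M_m^2-s)$. Terms quadratic in the loop momentum contribute only to $F$.

After the shift, the external parts of the mirror quark momenta are $\ell=(1-y)p-zp'$ and $\ell'=(1-z)p'-yp$. Write $\hat\ell=\gamma\cdot\ell$. Between the spinors,
$$
\hat\ell'\gamma^\mu\to y(\gamma^\mu-2p^\mu),\qquad
\gamma^\mu\hat\ell\to(1-y)\gamma^\mu-2zp'^\mu,
$$
$$
\hat\ell'\gamma^\mu\hat\ell\to-2y(1-y)p^\mu+2yz\,p'^\mu+(1-x)s\,\gamma^\mu .
$$

The numerator for the vector current is
$$
\mu_m(\hat\ell'\gamma^\mu\hat\ell+M_m^2\gamma^\mu)+M_m\lambda_m(\hat\ell'\gamma^\mu+\gamma^\mu\hat\ell),
$$
with $\lambda_m$ and $\mu_m$ as in Section IV A. It gives
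$$
D_{\rm vec}=\langle(1-x)\alpha+xy\beta\rangle,\qquad E_{\rm vec}=2\langle z\alpha-yz\beta\rangle .
$$
Current conservation fixes $F_{\rm vec}=(1+r)D_{\rm vec}-rE_{\rm vec}$, which includes the two self-energy diagrams.

The numerator for the chiral insertion is $M_m\lambda_m\gamma^\mu\hat\ell+M_m^2\mu_m\gamma^\mu$. It gives
$$
D_{\rm ch}=\langle z\alpha\rangle,\qquad F_{\rm ch}=\langle(1-y)\alpha+s\beta\rangle+\sum_m\mu_m .
$$
The last term would not decouple for heavy mirror quarks, but it vanishes by Eq. (15). This proves Eqs. (8) and (9). As a check, $g_Z(c_LD_{\rm vec}-D_{\rm ch})/32\pi^2$ equals the dipole coefficient $A_R$ of Ref. [5] for massless $q$ and $\phi$.

The coefficients in Eq. (17) are
$$
F_n^\chi=\big\langle\{1-y-c_\chi[(1+r)y+(1-r)z]\}\,s^n\big\rangle,\qquad
H_n^\chi=\big\langle(x+rz-2rc_\chi y)\,s^n\big\rangle .
$$
Since $c_\chi(1+r)<1$, both are at least $\langle(2x-1)s^n\rangle$. This is nonnegative because $s$ increases with $x$. The integrands are polynomials, and the first values are:

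| $n$ | $F_n^L$ | $H_n^L$ | $F_n^R$ | $H_n^R$ |
|---|---|---|---|---|
| 0 | 0.4042 | 0.4734 | 0.5958 | 0.5266 |
| 1 | 0.1362 | 0.1600 | 0.1770 | 0.1734 |
| 2 | 0.0711 | 0.0809 | 0.0850 | 0.0858 |
| 3 | 0.0440 | 0.0488 | 0.0502 | 0.0512 |

All later coefficients are below $\langle s^3\rangle<0.067$. For $M\ge300$ GeV they change $b_Z$ by less than 1%.

### The constant for $t\to Zq$

Each expression in Eq. (9) has the form
$$
\langle{\cal P}\alpha+{\cal Q}\beta\rangle=\left\langle\frac{({\cal P}-{\cal Q})h_1+({\cal Q}-s{\cal P})h_2}{1-s}\right\rangle=\int_0^1d\sigma\,(k_1h_1+k_2h_2).
$$
To obtain the kernels $k_{1,2}$, change variable from $x$ to $\sigma=s$ at fixed $\xi$. Put $\bar r=1-r$, $\bar\sigma=1-\sigma$ and $\kappa=\bar r+r\xi\ge\bar r$. Then
$$
dx=\frac{d\sigma}{\xi\kappa},\qquad y=\frac{\xi-\sigma}{\kappa},
$$
and the range of $\xi$ is given by $\sigma\le\xi\le1$ and $r\xi(1-\xi)\le\sigma$. By Cauchy–Schwarz,
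$$
\left|\int_0^1(k_1h_1+k_2h_2)\,d\sigma\right|^2\le\|h\|^2\int_0^1\frac{k_1^2+k_2^2/\sigma}{\bar\sigma}\,d\sigma .
$$

Define $a=(1-\xi)(1-ry)=1-s-y$ and $v=\bar\sigma+\sigma\ln\sigma$. We need the elementary integrals
$$
w=\int_\sigma^1\frac{1-\xi}{\xi}d\xi=\int_\sigma^1\frac{\xi-\sigma}{\xi^2}d\xi,\qquad
v=\int_\sigma^1\frac{\xi-\sigma}{\xi}d\xi=\sigma\int_\sigma^1\frac{1-\xi}{\xi^2}d\xi .
$$
Using $a\le1-\xi$, $y\le1$ and $\kappa\ge\bar r$, and extending the range to all of $[\sigma,1]$, we find:

| | ${\cal P}-{\cal Q}$ | ${\cal Q}-s{\cal P}$ | $k_1\le$ | $k_2\le$ |
|---|---|---|---|---|
| $F_{\rm ch}$ | $a$ | $sy$ | $w/(\bar r\bar\sigma)$ | $\sigma v/(\bar r^2\bar\sigma)$ |
| $H_{\rm ch}$ | $s(1-\xi)/\xi$ | $s(\xi-s)/\xi$ | $v/(\bar r\bar\sigma)$ | $\sigma w/(\bar r\bar\sigma)$ |
| $F_{\rm vec}$ | $\bar r(1-x)(1-x\xi)+2ry^2$ | $2rya-r\bar ryz$ | $w/\bar r$ | $j$ |
| $H_{\rm vec}$ | $2ry^2$ | $2rya$ | $2rv/(\bar r^2\bar\sigma)$ | $j$ |

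All the kernels are nonnegative, since $a\ge\bar rz$. For $k_1$ in the third row we used
$$
{\cal P}-{\cal Q}\le(1-s){\cal P},\qquad{\cal P}=(1-x)(\bar r+2r\xi)\le(1-x)\kappa^2/\bar r .
$$

The function $j$ is the kernel $k_2$ of $H_{\rm vec}$ itself. On the allowed range, $r(1-\xi)\le\sqrt{r\sigma(1-\xi)/\xi}$. Therefore
$$
j^2\le\frac{4r\sigma}{\bar r^4\bar\sigma^2}\left[\int_\sigma^1\frac{(\xi-\sigma)\sqrt{1-\xi}}{\xi^{3/2}}d\xi\right]^2
\le\frac{4r\sigma w}{\bar r^4\bar\sigma^2}\int_\sigma^1\frac{(\xi-\sigma)(1-\xi)}{\xi}d\xi
\le\frac{2r\sigma\bar\sigma w}{\bar r^4}.
$$
The last step uses $(\xi-\sigma)/\xi\le\bar\sigma$. Since $\int w\,d\sigma=\frac12$, we obtain $\int j^2d\sigma/(\sigma\bar\sigma)\le r/\bar r^4$.

The kernels in Eq. (8) are differences of nonnegative functions. Because $c_\chi<1$ and $2rc_\chi<\bar r$, their $|k_1|$ obey the bounds in the first two rows. Their $k_2^2$ are at most the squares of the bounds in those rows plus $c_L^2j^2$.

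Expanding in powers of $\bar\sigma$, or of $\sigma$ with the logarithms kept, gives
$$
\int_0^1\frac{w^2}{\bar\sigma^3}d\sigma=\zeta(2)-\frac12,\qquad
\int_0^1\frac{\sigma v^2}{\bar\sigma^3}d\sigma=6\zeta(3)-\zeta(2)-\frac{11}2,\qquad
\int_0^1\frac{v^2+\sigma w^2}{\bar\sigma^3}d\sigma=2\zeta(3)-2 .
$$
Together with Eqs. (7), (8) and (11), these show that $\Gamma(t\to Zq)/[N\,\Gamma(t\to q\phi\phi^*)]$ is at most
$$
\frac{g_Z^2}{8\pi^2}\left[2\zeta(2)-1+\frac{12\zeta(3)-2\zeta(2)-11}{\bar r^2}+\frac{2\zeta(3)-2}{r}+\frac{(1+2r)c_L^2}{\bar r^2}\right]<9.6\times10^{-3}.
$$
This is Eq. (14). A constant $\alpha$ with $\beta=0$ and a right-handed $q$ gives $2.3\times10^{-3}$, so this constant is within a factor of about four of the best possible one.
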